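\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathsf d}
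\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title[Quasi-isometric rigidity of automorphism groups]
{Quasi-isometric rigidity of automorphism groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We introduce sparse K3 surfaces. They exist in every possible Picard rank at
least 5, and include almost all singular K3 surfaces and all supersingular K3
surfaces of large characteristic. We prove that every quasi-isometry between
their automorphism groups comes from a root-preserving rational isometry of
N\'eron--Severi lattices, and that any group quasi-isometric to such an
automorphism group is virtually isomorphic to it. Consequently, the
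quasi-isometry class of the automorphism group classifies supersingular K3
surfaces of large characteristic by characteristic and Artin invariant, and
almost all singular K3 surfaces up to Galois conjugation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Automorphism groups of K3 surfaces}
Let $X$ be a K3 surface over an algebraically closed field, with
N\'eron--Severi lattice $\NS(X)$ of rank $\rho(X)$. We leave aside
supersingular surfaces in characteristic $2$. Up to finite groups, $\Aut(X)$
is then the group of isometries of $\NS(X)$ preserving the nef cone, and it is
finitely generated, by Sterk \cite{Ste85} and Lieblich--Maulik \cite{LM18}.
Kikuta \cite{Kik24} and Takatsu \cite{Tak23} showed that its action on the
hyperbolic space of $\NS(X)$ is geometrically finite. The lattices giving
virtually abelian groups have been classified (see \cite{BKM25}), and
Fujiwara--Oguiso--Yu \cite{FOY25} listed those of rank at least 6 giving
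non-elementary hyperbolic groups.

Thus the lattice determines the large-scale geometry of the group. We ask
whether the lattice can be recovered from this geometry.

\subsection{Quasi-isometry classes of automorphism groups}
The classification of the groups $\Aut(X)$ up to quasi-isometry was proposed
by Kikuta \cite{Kik26}. If $X$ has no $(-2)$-curve, the group is a lattice in
the isometry group of hyperbolic space, and for $\rho(X)\geq5$ the answer is
given by Schwartz's theorem \cite{Schw95}. Kikuta solved the problem for
surfaces of \emph{Sierpi\'nski type}, on which any two $(-2)$-curves have
intersection number at least 3: their groups are quasi-isometric exactly when
some rational isometry of the lattices identifies the sets of roots. His proof
rests on the rigidity theorem of Bonk--Kleiner--Merenkov \cite{BKM09} for
complements of disjoint round balls (see also \cite{Fri06}, and \cite{HL26} for
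recent work in hyperbolic dimension 3).

Surfaces of Sierpi\'nski type have Picard rank 4 or 5. In higher rank the balls
bounded by the walls of the nef cone usually overlap, and the theorem of
\cite{BKM09} does not apply. We show that rigidity is nevertheless typical. We
first state the results for the two classes of maximal Picard rank.

\begin{thmA}[Theorem~\ref{thm:supersingular}]
There is a number $p_0$ with the following property. Two supersingular K3
surfaces in characteristics greater than $p_0$ have quasi-isometric
automorphism groups if and only if they have the same characteristic and the
same Artin invariant.
\end{thmA}

A complex K3 surface is \emph{singular} if its Picard rank is 20. Such surfaces
are defined over $\overline\QQ$, and we order them by discriminant.

\begin{thmB}[Theorem~\ref{thm:singular}]
There is a set of singular K3 surfaces of density one, two members of which
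have quasi-isometric automorphism groups if and only if they are Galois
conjugate.
\end{thmB}

\subsection{Sparse K3 surfaces}
Both theorems follow from a rigidity theorem for the following class.

\begin{definition}\label{def:sparse}
A K3 surface $X$ is \emph{$N$-sparse} if
\begin{enumerate}
\item $\rho(X)\geq5$ and $X$ contains a $(-2)$-curve;
\item every genus-one fibration on $X$ has Mordell--Weil rank at least 2;
\item every hyperbolic sublattice of $\NS(X)$ of corank at most 1 has
determinant at least $N$ in absolute value.
\end{enumerate}
\end{definition}

Here the Mordell--Weil rank is that of the Jacobian fibration. No restriction
is placed on the intersection number of two $(-2)$-curves. Let $\Lambda_X$ be
the limit set of $\Aut(X)$. We call the components of its complement
\emph{holes}.

\begin{thmC}[Theorem~\ref{thm:limit}]
Let $N$ be large and let $X,X'$ be $N$-sparse. Then $\Lambda_X$ is a continuum
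of dimension $\rho(X)-3$, and every homeomorphism $\Lambda_X\to\Lambda_{X'}$
sends frontiers of holes to frontiers of holes.
\end{thmC}

Two groups are \emph{virtually isomorphic} if they become isomorphic after
passing to subgroups of finite index and dividing by finite normal subgroups.
Our main result is the following.

\begin{thmD}[Theorem~\ref{thm:rigidity}]
There is an absolute constant $N$ such that the following hold for $N$-sparse
K3 surfaces $X,X'$, whose ground fields may differ.
\begin{enumerate}
\item Every quasi-isometry $\Aut(X)\to\Aut(X')$ is induced, up to bounded
distance, by an isometry $\NS(X)_\QQ\to\NS(X')_\QQ$ identifying the nef cones
and the sets of roots.
\item $\Aut(X)$ and $\Aut(X')$ are quasi-isometric if and only if some isometry
$\NS(X)_\QQ\to\NS(X')_\QQ$ identifies the sets of roots.
\item Every finitely generated group quasi-isometric to $\Aut(X)$ is virtually
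isomorphic to $\Aut(X)$.
\end{enumerate}
\end{thmD}

A large discriminant alone does not imply (i); see Remark~\ref{rem:ends}. The
constant $N$ comes from compactness arguments and is not explicit.

The proof runs as follows. A quasi-isometry gives a quasisymmetric map $f$ of
limit sets, which matches the holes by Theorem~C. Siegel's mass formula and the
spectral gap of Burger--Sarnak show that, for large $N$, most of the volume of
the small holes lies in holes that are almost round. We apply the divergence
theorem on each of these. As $N\to\infty$, this reverses the inequality between
the arithmetic and geometric means of the singular values of the derivative of
a limit map. Liouville's theorem then shows that $f$, seen from any point, is
either degenerate or close to a M\"obius map. A degree argument provides
nondegenerate points of view along every wall. Hence $f$ matches individual
$(-2)$-curves, the quasi-isometry extends by reflection to the full orthogonal
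groups, and Schwartz's theorem applies.

Several ingredients have earlier models. Summing oscillations over holes goes
back to Schramm \cite{Schr95} and Bonk--Merenkov \cite{BM13}, and extension by
reflection is the method of \cite{BKM09}. The spectral gap was applied to
reflection groups in \cite{ABSW08}. Our clusters are suggested by the canonical
filtration of a Euclidean lattice \cite{Gra84} and by convex combination
theorems \cite{BC08}. The degree argument is in the spirit of \cite{BN95}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and contains the arithmetic estimates.
Section~\ref{sec:sparse} proves Theorems~C and~D. Section~\ref{sec:appl} gives
a criterion for sparseness and deduces Theorems~A and~B.

\section{Preliminaries}\label{sec:prelim}

Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the Picard rank,
unless we say otherwise. We write $c(T)$ for constants that also depend on $T$.

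\subsection{Automorphism groups of K3 surfaces}\label{subsec:k3}
Throughout Sections~\ref{sec:prelim} and~\ref{sec:sparse}, $X$ is $N$-sparse
with $N>2^{20}$, so it is not supersingular in characteristic 2. Put
\[
 L=\NS(X),\qquad \rho=\rk L,\qquad m=\rho-2\geq3,\qquad \dd=|\det L|.
\]
Let $\HH$ be the hyperboloid $x^2=1$ in the positive cone, $\Sp\cong\Sp^m$ its
ideal boundary, and $G=\mathrm O^+(L)$. A point $x\in\HH$ determines a chordal
metric $d_x$ and a rotation invariant probability measure $\sigma_x$ on $\Sp$.
It also determines a Euclidean norm $|v|_x^2=2(v,x)^2-v^2$ on $L_\RR$, for which
$L$ has covolume $\sqrt\dd$. We have
\[
 |(v,w)|\leq|v|_x|w|_x,\qquad |v|_y\leq \ee^{\dist(x,y)}|v|_x.
\]
Let $\lambda_1(x)\leq\lambda_2(x)$ be the first two successive minima of
$(L,|\cdot|_x)$.

For $v^2<0$ put $H_v=v^\perp\cap\HH$. If $v$ is a root, that is, $v\in L$ and
$v^2=-2$, we call $H_v$ a \emph{mirror}. Let $\cR$ be the set of $(-2)$-curves
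and $D\subset\HH$ the nef chamber. For $C\in\cR$ put
\[
 F_C=D\cap H_C,\qquad B_C=\{[v]\in\Sp\mid (v,C)<0\}.
\]
The chamber $D$ is a fundamental domain of the Weyl group. This is the Coxeter
group on the reflections $s_C$, in which $s_Cs_{C_1}$ has order $2$, $3$ or
$\infty$ according as $(C,C_1)$ is $0$, $1$ or larger. The balls $B_C,B_{C_1}$
meet exactly when $(C,C_1)\leq1$ \cite[Lemma~3.1 and its proof]{Kik26}. The
orthogonal projection of $x\in D$ to $H_C$ lies in $F_C$, since it is obtained
by adding a nonnegative multiple of $C$. In the same way $F_C$ meets $F_{C_1}$
if $(C,C_1)\leq1$.

For a primitive isotropic vector $e$ in the closed positive cone, let $O_e$ be
the horoball $\{|e|_x<1/2\}$. These horoballs have disjoint closures, and the
complement of their union is $\HH^0=\{\lambda_1\geq1/2\}$. Put
$D^0=D\cap\HH^0$ and $F_C^0=F_C\cap\HH^0$. Only mirrors of roots orthogonal to
$e$ meet $\overline{O_e}$. So if $O_e$ meets $D$, then $e$ is nef and
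$D\cap O_e$ is a cone over a convex subset of the horosphere. Hence $D^0$ and
$F_C^0$ are connected, and $F^0_C$ meets $F^0_{C_1}$ if $(C,C_1)\leq1$. If a
root $r$ is orthogonal to $e$, the mirrors $H_{r+ke}$, $k\in\ZZ$, cut
$\partial O_e$ into parallel slabs of width $1/4$.

The group $\Aut(X)$ acts properly and cocompactly on $D^0$, because $G$ acts so
on $\HH^0$; see \cite[Theorem~2.1]{Kik26}. Since no fibration has
Mordell--Weil rank zero, the limit set is
\[
 \Lambda=\Sp\setminus\bigcup_{C\in\cR}B_C
\]
by \cite[Theorem~2.3]{Kik26}. As a proper limit set of a geometrically finite
group, it has upper box dimension less than $m$ \cite{Tuk84,SU96}, and in
particular measure zero. We denote the holes by $\Omega_i$ and their frontiers
by $Z_i$, and write $i(C)$ for the index of the hole containing $B_C$. We fix a
measurable nearest point map $p:\Sp\to\Lambda$ for one of the metrics $d_x$. It
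sends $\Omega_i$ into $Z_i$ and is continuous at the points of $\Lambda$.
Objects attached to a second surface $X'$ carry a prime.

\subsection{Quasi-isometries}
We identify $\Aut(X)$, up to quasi-isometry, with $D^0$ in its path metric. If
it is non-elementary, it is hyperbolic relative to virtually abelian groups of
rank at least 2. The following is established in
\cite[Proposition~3.14 and proof of Theorem~3.15]{Kik26}, using
\cite{BDM09,HH20}.

\begin{proposition}\label{prop:boundary}
Suppose that $\Aut(X)$ and $\Aut(X')$ are non-elementary. A quasi-isometry
$h:D^0\to D'^0$ induces a quasisymmetric homeomorphism $f:\Lambda\to\Lambda'$,
with $h(x)\to f(\xi)$ as $x\to\xi$.
\end{proposition}

Recall that $f$ is \emph{quasisymmetric} if
$d(fa,fb)/d(fa,fc)\leq\phi\bigl(d(a,b)/d(a,c)\bigr)$ for a homeomorphism $\phi$
of $[0,\infty)$. The proposition is quantitative, and we may compose $h$ with
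automorphisms on either side. Hence the maps
$f:(\Lambda,d_x)\to(\Lambda',d_{h(x)})$, $x\in D^0$, and their inverses have a
common modulus of continuity. This has the following consequence.
\begin{equation}\label{eq:triples}
\parbox{0.86\textwidth}{If three points of $\Lambda$ are $\eps$-separated for
$d_x$ and their images are $\eps$-separated for $d_{x'}$, then $\dist(h(x),x')$
is bounded in terms of $\eps$, $X$, $X'$ and the constants of $h$.}
\end{equation}

\subsection{Short vectors}
The first estimate holds for any lattice in a Lorentz space.

\begin{lemma}\label{lem:nondiv}
There is $\alpha>0$ with the following property. For a lattice of signature
$(1,k-1)$, $4\leq k\leq22$, and determinant $\pm\dd$, the proportion of the
sphere of radius $t$ about $x$ on which $\lambda_1\leq T$ is
\[
 \lesssim\bigl(T\ee^{-t/k}/\lambda_1(x)\bigr)^\alpha+(T\dd^{-1/2k})^\alpha.
\]
If the form is rational, then $\{\lambda_1\leq T\}$ occupies a proportion
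$\lesssim(T\dd^{-1/2k})^\alpha$ of the arithmetic quotient.
\end{lemma}

\begin{proof}
We use the theorem of Kleinbock--Margulis \cite[Theorem~5.2]{KM98} in rescaled
form. Let $g(u)\in\mathrm{GL}_k(\RR)$ be a polynomial of bounded degree in a
point $u$ of a ball. Suppose that every subgroup $\Delta\subset\ZZ^k$ satisfies
$\sup_u\cov(g(u)\Delta)\geq s^{\rk\Delta}$. Then $g(u)\ZZ^k$ has a nonzero
vector of length at most $T$ for a proportion $\lesssim(T/s)^\alpha$ of the $u$.

Up to bounded error, the sphere is covered by boundedly many charts
$g(u)=a_tn(u)g_0$, $|u|\leq1$. Here $g_0\ZZ^k$ is the Euclidean lattice at $x$,
$a_t$ is a translation of length $t$, and $n(u)$ runs through its expanding
horospherical group. For $0<l<k$ the weights of $a_t$ on $\bigwedge^l\RR^k$ are
$0,\pm1$, and the Lorentz group has no invariant vector there. So the weight one
component of $n(u)w$ vanishes for all $u$ only if $w=0$, and
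$\sup_u|a_tn(u)w|\gtrsim\ee^t|w|$. We may therefore take
$s\asymp\min\{\ee^{t/k}\lambda_1(x),\dd^{1/2k}\}$. For the last assertion,
average over $x$ and let $t\to\infty$.
\end{proof}

For a primitive $w\in L$ with $w^2<0$, let $L^w$ be the orthogonal projection
of $L$ to $w^\perp$. Its determinant is $\pm\dd/w^2$. A point $y\in H_w$ is
\emph{$S$-free} if $|v|_y\geq S$ for all nonzero $v\in L^w$. At such a point
$\lambda_2\geq S$.

Let $\mathsf a$ be the proportion of $G\backslash\HH$ lying within distance 1
of a mirror, and $\mathsf b_T$ the proportion on which $\lambda_2\leq T$.

\begin{lemma}\label{lem:density}
There is $\eta>0$ such that, for large $\dd$,
\[
 \mathsf a\geq\dd^{-1},\qquad \mathsf b_T\leq c(T)\dd^{-\eta}\mathsf a,\qquad
 \vol(G\backslash\HH)\leq\dd^{O(1)}.
\]
\end{lemma}

\begin{proof}
For $n\geq1$, Siegel's formula for indefinite forms of rank at least 5
\cite{Sie51} reads
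\[
 A_n:=\sum_{\substack{w\in G\backslash L\\ w^2=-2n}}
 \frac{\vol(G_w\backslash H_w)}{\vol(G\backslash\HH)}
 =c_\rho\,n^{\rho/2-1}\dd^{-1/2}\prod_\ell\alpha_\ell(n).
\]
Here $\ell$ runs through the primes, and $\alpha_\ell(n)$ is the limit of
$\ell^k$ times the measure of the set of $v\in L\otimes\ZZ_\ell$ with
$v^2/2\equiv-n\pmod{\ell^k}$. For $\ell\nmid2\dd$, Gauss sums give
$\alpha_\ell(n)=1+O(\ell^{-3/2})$. For every $\ell$, the congruence holds on a
proportion $O(\ell^{-k}|n|_\ell^{-1})$ of each orbit $\ZZ_\ell^\times v$, so
$\alpha_\ell(n)\lesssim|n|_\ell^{-1}$. Since $L$ has a root, Hensel's lemma
gives $\alpha_\ell(1)\gtrsim1$; for odd $\ell$ the quadric modulo $\ell$ is
smooth with at least $\ell^{\rho-1}(1-1/\ell)$ points. Hence
$A_1=\dd^{-1/2+o(1)}$ and $A_n\leq c(n)\dd^{o(1)}A_1$.

By Lemma~\ref{lem:nondiv}, at least half of each mirror is $100$-free. Unit
normal segments at distinct such points are disjoint, so
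$\mathsf a\gtrsim A_1$. If $\lambda_2(x)\leq T$, the plane spanned by two short
vectors contains a primitive $w$ with $w^2<0$ and $|w|_x\leq c(T)$. Then $x$
lies within $c(T)$ of $H_w$, above a point that is not $c(T)$-free. So
Lemma~\ref{lem:nondiv} gives
$\mathsf b_T\leq c(T)\dd^{-\alpha/2\rho}\sum_{n\leq c(T)}A_n$.

Finally, $\lambda_1\geq1$ on half of $G\backslash\HH$. At such a point $L$ has a
basis of vectors of length $O(\dd^{1/2})$. There are $\dd^{O(1)}$ possible Gram
matrices, and each basis confines the point to a set of diameter $O(\log\dd)$.
This bounds the volume.
\end{proof}

The next proposition says that a random ray is unlikely to pass a point with two
short vectors before it leaves $D$. For $T\geq2$ put
\[
 E_T=\{y\in\HH\mid \dist(y,D)\leq1,\ \lambda_1(y)\geq1/T,\ \lambda_2(y)\leq T\}.
\]

\begin{proposition}\label{prop:rare}
If $\lambda_1(z)\geq1/T$ and $t\geq0$, then
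\[
 \int_{E_T\setminus B(z,t)}\ee^{-m\dist(z,y)}\,dy
 \lesssim T^{2\alpha}\ee^{-\alpha t/\rho}+o(1),
\]
where $o(1)\to0$ as $\dd\to\infty$ with $T$ fixed, uniformly in $X$, $z$ and $t$.
\end{proposition}

\begin{proof}
Put $\tau=(\log\dd)^2$ and $t_1=\dd^{\eta/2}/\mathsf a$. The part of the integral
in $B(z,\tau^2)$ satisfies the bound by Lemma~\ref{lem:nondiv}. Away from the
pole, the integrand is comparable to the Green function of $\HH$. It therefore
suffices to show that Brownian motion $(\beta_s)$ started at $z$ spends expected
time $o(1)$ in $E_T\setminus B(z,\tau^2)$.

Since $G$ is a congruence group, the Laplacian of $G\backslash\HH$ has spectral
gap at least $(2m-1)/4>1$ \cite[Corollary~1.3]{BS91}. At most
$c(T)(\dd\ee^s)^{O(1)}$ elements of $G$ move $z$ by less than $s$, as one sees by
counting the possible images of a reduced basis. So the heat kernel of
$G\backslash\HH$ at time 1 with pole $z$ has $L^2$ norm at most
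$c(T)\dd^{O(1)}$. For every $G$-invariant set $E$ we obtain
\begin{equation}\label{eq:mix}
 \Bigl|\mathbb P(\beta_s\in E)-\frac{\vol(G\backslash E)}{\vol(G\backslash\HH)}\Bigr|
 \leq c(T)\dd^{O(1)}\ee^{-s}\qquad(s\geq1).
\end{equation}
The times $s\leq\tau$ contribute $o(1)$, by the Gaussian bound for the
displacement. The times $\tau\leq s\leq t_1$ contribute
$t_1\mathsf b_T+o(1)=o(1)$.

We claim that the path visits $E_T$ after time $t_1$ with probability $o(1)$. Fix
a large $l$. By \eqref{eq:mix} and Lemma~\ref{lem:nondiv}, with probability
$1-o(1)$ at least half of the points $\beta_{k\tau}$, $k\tau\leq t_1/2$, satisfy
$\lambda_1\geq1/T$. From such a point, the path is within distance 1 of a mirror
after time $\tau-1$ with probability at least $\mathsf a/2$. From there it
reaches distance $l$ from $D$ in unit time with probability at least $c(l)>0$.
As $\mathsf at_1/\tau\to\infty$, this happens before time $t_1$ with probability
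$1-o(1)$. Since $D$ is convex, the probability of ever returning to within
distance 1 of $D$ tends to zero as $l\to\infty$. This proves the claim.

Let $M_n$ be the supremum, over all admissible $z$, of the expected time spent in
$E_T$ before time $n$. The preceding estimates and the Markov property give
$M_n\leq c(T)+o(1)M_n$. Hence $M_n\leq2c(T)$, and the times after $t_1$ also
contribute $o(1)$.
\end{proof}

\section{Sparse K3 surfaces}\label{sec:sparse}

\subsection{Fundamental properties}
By a \emph{pointed sequence} we mean $N_j$-sparse surfaces $X_j$ of a fixed
Picard rank, with $N_j\to\infty$, together with points $x_j\in D_j^0$. We
identify all the pairs $(L_{j,\RR},x_j)$ with one Lorentz space with base point
$o$. We pass to subsequences freely and often omit $j$. Statements ``for large
$N$'' are proved by taking a pointed sequence of counterexamples.

Since $\lambda_1(x_j)\geq1/2$, the lattices $L_j$ converge to a discrete subgroup
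$K$. It is isometric to a sublattice of $L_j$ for large $j$, so that vectors of
$K$ may be regarded as vectors of $L_j$. By Definition~\ref{def:sparse}(iii), $K$
has corank at least 1, and corank at least 2 if it contains a positive vector.
The sets $\cR_j$ converge to a set $\Pi$ of roots of $K$. Let
$\Sigma\subset\Sp$ be the set of isotropic lines in $K_\RR$. It is empty, a
point, or a round sphere of codimension at least 2. Put
\[
 U=\Sp\setminus\Bigl(\Sigma\cup\bigcup_{C\in\Pi}\overline{B_C}\Bigr),\qquad
 \Theta=\Sigma\cup\bigcup_{C\in\Pi}\partial B_C.
\]
The balls $B_C$ accumulate only on $\Sigma$, so $U$ is open. Every limit of
points of $\Lambda_j$ lies in $U\cup\Theta$. A point of
$\partial B_C\setminus\Sigma$ is \emph{regular} if it lies in no other closed
ball $\overline{B_{C_1}}$, $C_1\in\Pi$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item $U$ is nonempty and connected, and $\partial B_C$ has regular points for
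every $C\in\Pi$.
\item No root of $K$ is orthogonal to a point of $U$, and only $\pm C$ are
orthogonal to a regular point of $\partial B_C$.
\item There are $c_0>0$ and a function $\omega$ with $\omega(\eps)\to0$ as
$\eps\to0$, depending only on $\rho$, such that $\sigma_o(U)\geq c_0$ and the
$\eps$-neighbourhood of $\Theta$ has measure at most $\omega(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedly many mirrors meet $B(o,1)$, so $D_j\cap B(o,1)$ contains a ball of
definite radius. Thus the polyhedron $D_\infty$ defined by $\Pi$ has nonempty
interior, and no mirror of $K$ meets this interior. This gives (ii), since a
point of tangency of two root spheres lies in $\Sigma$.

An interior point of $D_\infty$ projects to the relative interior of each facet.
Moving a general point of $D_\infty$, or of a facet, in a direction of
$K^\perp\neq0$ until it reaches the light cone, we obtain a point of $U$, or a
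regular point. For connectedness there are three cases. If $K^\perp$ contains an
isotropic line, we place it at infinity, and $U$ is convex in the resulting
chart. If $K^\perp$ is a positive line, $U$ is an intersection of hemispheres. If
$K^\perp$ is negative definite, of dimension $c\geq2$, then
$\Sp\setminus\Sigma\cong(\HH\cap K_\RR)\times\Sp^{c-1}$, and $U$ is the product of
a convex set and $\Sp^{c-1}$.

The number of balls $B_C$ of diameter at least $s$ is bounded in terms of $s$. If
$K$ is negative definite, $\Pi$ has at most $\rho$ elements. Otherwise every
$\overline{B_C}$ meets $\Sigma$, so the smaller balls lie within $s$ of $\Sigma$.
This gives $\omega$. It also shows that $\sigma_o(U)$ is continuous under
convergence of the pairs $(K,\Pi)$. By a diagonal argument a limit of such pairs
again arises from a pointed sequence, so (i) gives $c_0$.
\end{proof}

We next show that holes cannot spread far. For a subspace $V\subset L_\QQ$, let
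$\cov_x(V)$ be the covolume of $V\cap L$ for $|\cdot|_x$, with $\cov_x(0)=1$. If
$V$ is nondegenerate, then $\cov_x(V)^2=|\det(V\cap L)|\cosh2t$, where $t$ is the
distance from $x$ to whichever of $V_\RR\cap\HH$ and $V^\perp\cap\HH$ is nonempty.
If $V\cap L$ has radical $\ZZ e$, then
$\cov_x(V)^2=|e|_x^2\,|\det((V\cap L)/\ZZ e)|$. In particular $\log\cov_x(V)$ is
1-Lipschitz in $x$ and has convex sublevel sets. We also have \cite{Gra84}
\begin{equation}\label{eq:submod}
 \cov_x(V+V_1)\cov_x(V\cap V_1)\leq\cov_x(V)\cov_x(V_1).
\end{equation}

Fix a large $R$, and put $\theta_1=2$ and $\theta_k=\exp(10^kR)$ for $k\geq2$. For
a nonzero subspace $V$ spanned by roots, put
$T_V=\{x\mid\cov_x(V)\leq\theta_{\dim V}\}$. A primitive isotropic $e$ is
\emph{special} if it lies in such a $V$ with $T_V\neq\varnothing$; we then put
$T_e=\{x\mid |e|_x\leq\ee^{-2R}\}$.

\begin{definition}
The \emph{blocks} are the closed 1-neighbourhoods of the sets $T_V$ and $T_e$.
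The blocks with $\dim V=1$ are the \emph{tubes}, and $J$ is the union of all other
blocks. For $\cA\subset\cR$, take the union of $J$ and the tubes of the curves in
$\cA$, and intersect it with $D$. The components of this set are the
\emph{$\cA$-clusters}.
\end{definition}

The blocks are convex and form a locally finite family.

\begin{lemma}\label{lem:cluster}
There are $R_0$ and $\kappa$, depending only on $\rho$, such that the following
hold for $R\geq R_0$.
\begin{enumerate}
\item If $z$ is not an interior point of $J$, then $B(z,R)$ meets at most $\rho+1$
blocks.
\item We have $\lambda_2\leq\ee^{O(R)}$ on $J$, and $\lambda_1\geq\ee^{-O(R)}$ on
$\partial J$.
\item Every cluster is $\kappa$-quasiconvex. Distinct $\cA$-clusters have no
common ideal point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the blocks of $V$ and $V_1$ meet $B(z,R)$, and that neither space
contains the other. Let $k$ be the larger dimension. If $V\cap V_1$ is degenerate,
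its radical is special. As $z$ lies in no $T_e$, we get
$\cov_z(V\cap V_1)\geq\ee^{-2R}$ in all cases. By \eqref{eq:submod},
\[
 \cov_z(V+V_1)\leq\theta_k^2\ee^{4R+2}\leq\theta_{k+1},
\]
so $z\in T_{V+V_1}$, a contradiction. Thus the spaces $V$ that occur form a flag.
At most one $e$ occurs, since $|e|_z|e_1|_z\geq1$ for $e\neq e_1$.

(ii) If $e$ is special, there is $w\in e^\perp\cap L$ with $0<-w^2\leq\ee^{O(R)}$.
Indeed, for degenerate $V\ni e$ we take a root. A hyperbolic $V\ni e$ has
dimension at least 3, because $n^2-4$ is never a nonzero square, and we apply
Minkowski's theorem to $(e^\perp\cap V\cap L)/\ZZ e$. At each point of the block of
$e$, some $w+ke$ has length $\ee^{O(R)}$. At a point of the block of $V$ outside
all $T_e$, the lattice $V\cap L$ has minimum at least $\ee^{-2R}$, so it has a
basis of length $\ee^{O(R)}$. This bounds $\lambda_2$.

Suppose that $y\in\partial J$ and $|e|_y<\ee^{-AR}$ for a primitive $e$ and a large
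constant $A$. Then $e$ is isotropic and not special, and $y$ lies in the block of
some $V$. The short basis of $V$ is orthogonal to $e$. For a root $r\in V$, the
plane spanned by $r$ and $r+e$ now shows that $e$ is special, a contradiction.

(iii) The midpoint of a long geodesic segment in a block has distance at least
$1/2$ from the complement of the block. Hence, if long segments in two blocks run
at bounded distance from each other, then near their middles they are less than
$1/2$ apart and are joined by a short segment inside the first block.

Let $\gamma$ be a shortest path in a cluster. It meets each block used in the
cluster in a geodesic segment. A subpath of length at most $R$ is geodesic if it
stays in the interior of $J$, and otherwise consists of at most $\rho+1$ such
segments by (i). If its length exceeded the distance between its ends by a large
constant, then by tree approximation two of these segments would run alongside
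each other for a long time. The preceding remark would give a shortcut. So
$\gamma$ is an $R$-local $(1,O(1))$-quasigeodesic. For $R\geq R_0$ it is therefore
a uniform quasigeodesic, which gives $\kappa$.

If two clusters share an ideal point, some ray lies within $\kappa+1$ of both.
Between the clusters there are points outside $J$. By (i), a segment of length
$R/2$ of the ray is near at most $\rho+1$ blocks. So a block of each cluster
follows a common subsegment of length $\gtrsim R$. By the remark these two blocks
meet in $D$, a contradiction.
\end{proof}

For an $\cA$-cluster $Y$, let $Q_Y\subset\Sp$ be the closure of the union of the
$B_C$ with $C\in\cA$ and $F_C\subset Y$. By quasiconvexity, $Y\cup Q_Y$ has visual
diameter $\lesssim\ee^{-\dist(x,Y)}$ from any $x\in D$. If $\cA$ contains the curves
of a hole, this hole lies in a single $Q_Y$.

\begin{lemma}\label{lem:small}
Fix $R\geq R_0$ and a pointed sequence. Let $\xi$ be a point of $U$, or a regular
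point of $\partial B_C$ where $C\notin\cA_j$. If $\cA_j$-clusters $Y_j$ contain
points tending to $\xi$, or if the sets $Q_{Y_j}$ do, then
$\dist(o,Y_j)\to\infty$.
\end{lemma}

\begin{proof}
Balls of $Q_{Y_j}$ approaching $\xi$ must shrink, so the second hypothesis implies
the first. Suppose that $\dist(o,Y_j)$ is bounded. Then each point $z$ far out on
the ray $[o,\xi)$ lies within $\kappa+1$ of $Y_j$ for large $j$. In the limit we
obtain an isotropic $e\in K$ with $|e|_z\leq c(R)$, or a subspace
$V\subset K_\QQ$ spanned by roots with $\cov_z(V)\leq c(R)$. In the regular case
$V\neq\QQ C$.

Along the ray, the norms $|\cdot|_z$ contract only the line $\xi$, and they tend to
infinity outside $\xi^\perp$. Since $\xi\not\subset K_\RR$, they are bounded below
on $K_\RR$ by a multiple of $|\cdot|_o$. Hence $e$, or a reduced basis of $V$, lies
in a finite set independent of $z$, and is orthogonal to $\xi$ when $z$ is far
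out. For $e$ this means $\xi\in\Sigma$. For $V$ it contradicts
Lemma~\ref{lem:U}(ii).
\end{proof}

In particular, the holes meeting a compact subset of $U$ have diameter $o(1)$.

\subsection{Limit sets}
Choose $\delta_0>0$ so that $\omega(\delta_0)$ and the measure of a ball of radius
$\delta_0$ are less than $c_0/1000$. For $x\in D^0$, give each hole $\Omega_i$ the
weight $\max\{0,1-\diam_{d_x}(\Omega_i)/\delta_0\}$. Multiply $\sigma_x$ by this
weight, push it forward by $p$, and normalize it to a probability measure $\nu_x$
on $\Lambda$.

In a pointed sequence the weight tends to 1 almost everywhere on $U$, and the
weighted mass outside $U$ is at most $\omega(\delta_0)+o(1)$. So for large $N$ the
total weighted mass is at least $c_0/2$. It follows that $\nu_x$ is continuous in
$x$ for the total variation norm, has no atom of mass $1/100$, and tends weakly to
the Dirac mass at $\xi$ as $x\to\xi\in\Lambda$. In particular $\Lambda$ is infinite,
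so $\Aut(X)$ is non-elementary.

\begin{lemma}\label{lem:free}
Let $S\geq2$ and let $N$ be large in terms of $S$. For every $C\in\cR$ there is
$y\in F_C$ such that the endpoints of quasigeodesic rays from $y$ consisting of
$S$-free points of $F_C^0$ are $1/10$-dense in $(\partial B_C,d_y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nondiv} for $L^C$, there is a large $l=l(\rho)$ with the following
property. Put $S_1=S\ee^l$, and let $\dd$ be large. From any $S_1$-free point, every
cone of aperture $1/100$ in $H_C$ contains an $S_1$-free point at distance $l$.
Continuing almost straight ahead, we obtain rays of $S$-free points with the
required density. They meet no other mirror and no $O_e$.

It remains to find one $S_1$-free point in $F_C$. Take a pointed sequence based on
$F_C^0$. The regular points have positive measure in $\partial B_C$. By
Lemma~\ref{lem:nondiv}, for a fixed large $t$ and all large $j$ there is an
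$S_1$-free point at distance $t$ in the direction of a fixed compact set of regular
points. It lies in $F_C$.
\end{proof}

\begin{theorem}\label{thm:limit}
For large $N$ the following hold.
\begin{enumerate}
\item For every hole, $\Lambda\setminus Z_i$ is connected and dense in $\Lambda$,
and $\Sp\setminus Z_i$ has exactly two components.
\item $\Lambda$ is a continuum of dimension $\rho-3$.
\item The $Z_i$ are distinct. They are exactly the minimal closed sets
$Z\subset\Lambda$ such that $\check H^{m-1}(Z)\neq0$ and $\Lambda\setminus Z$ is
connected. Hence a homeomorphism $f:\Lambda\to\Lambda'$ determines a bijection of
holes with $f(Z_i)=Z_i'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R=R_0$, and let $Y$ be an $\cR$-cluster. In a pointed sequence, $Q_Y$ either
leaves every compact subset of $U$ or shrinks to a point, by
Lemma~\ref{lem:small}. The set $U$ stays connected when a point is removed. Hence,
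for large $N$ and all $x\in D^0$, one component of $\Sp\setminus Q_Y$ carries $9/10$
of $\nu_x$. This component does not depend on $x$, since $D^0$ is connected. Letting
$x$ tend to points of $\Lambda$, we see that it contains a dense subset of $\Lambda$.
In particular $\Lambda\setminus Z_i$ is dense.

Suppose that $\Lambda\setminus Z_i$ is disconnected. Since the sphere is unicoherent,
some continuum disjoint from $\Lambda\setminus Z_i$ separates two of its points.
This continuum is covered by the countably many closed sets $Q_Y$. These are
disjoint by Lemma~\ref{lem:cluster}(iii), because $Q_Y\cap\Lambda$ consists of ideal
points of $Y$. By Sierpi\'nski's theorem the continuum lies in a single $Q_Y$,
contrary to the first paragraph.

Next, $Z_k\not\subset Z_i$ for $k\neq i$. Indeed, let $i(C)=k$, and let $\xi\in Z_k$
be the endpoint of an $S$-free ray in $F_C$. Let $\cA$ consist of the curves of
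$\Omega_i$. If $\xi\in Z_i$, the ray eventually stays at distance $O(1)$ from an
$\cA$-cluster. Then $\lambda_2=O(1)$ along it by Lemma~\ref{lem:cluster}(ii), which
is false for large $S$.

Now let $Z\subset\Lambda$ be closed with $\Lambda\setminus Z$ connected. All
components of $\Sp\setminus Z$ but at most one miss $\Lambda$, so they are holes with
frontier in $Z$. For $Z=Z_i$ this completes (i). In general it gives (iii), by
Alexander duality. Finally $\Lambda$ is connected by (i), has empty interior, and
contains $Z_i$, which gives (ii).
\end{proof}

\subsection{Limits of quasisymmetric maps}
Let $(X_j,x_j)$ and $(X_j',x_j')$ be pointed sequences of the same rank, and let
$f_j:\Lambda_j\to\Lambda_j'$ be quasisymmetric homeomorphisms. \emph{No uniform
control of their distortion is assumed.} Put $\bar f_j=f_j\circ p_j$. Let
$\widehat U'$ be the space obtained from $\Sp$ by identifying all points outside
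$U'$. This subsection is devoted to the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
A subsequence of $\bar f_j$ converges almost everywhere on $U$ to a map
$g:U\to\widehat U'$, and one of the following holds.
\begin{enumerate}
\item $g$ is constant, and $f_j(Z_{i(C)})$ converges to this constant for every
$C\in\Pi$.
\item $g$ is induced by a Lorentz isometry $M$ with $M(\Pi)=\Pi'$ and
$M(\overline U)=\overline{U'}$. The limit map of the $f_j^{-1}$ is induced by
$M^{-1}$.
\end{enumerate}
\end{proposition}

We work in stereographic charts. Here $|E|$ is Lebesgue measure, $tB$ is the
concentric dilate of a ball $B$, and implied constants may depend on the charts. A
\emph{window} is a bounded open set $W$ with $\overline W\subset U$, or a small ball
about a regular point of some $\partial B_C$. In the second case the hole
$\Omega_{i(C)}$ is called \emph{exceptional}.

\begin{lemma}\label{lem:round}
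Given a window $W$, there are $\delta=\delta_j\to0$ and families $\cQ=\cQ_j$ of balls
with the following properties, uniformly as $j\to\infty$.
\begin{enumerate}
\item Each non-exceptional hole meeting $W$ either lies in a member of $\cQ$, or is
\emph{round}: $B_i\subset\Omega_i\subset(1+o(1))B_i$ for a ball $B_i$ of radius
$r_i=o(1)$. If two round holes satisfy $3B_i\cap3B_k\neq\varnothing$ and
$r_i\leq r_k$, then $r_i=o(r_k)$.
\item If $Q\in\cQ$ has radius $q$, at most $\rho+1$ members with radius in
$[\delta q,q]$ meet $\delta^{-1}Q$.
\item The members of radius at most $\delta q$ meeting $\delta^{-1/2}Q$ have total
volume $o(|Q|)$.
\item $\sum_{Q\in\cQ}|Q|=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix $R$, put $\delta=\ee^{-R/10}$, and let first $j$ and then $R$ tend to infinity.
The lemma follows by a diagonal choice. The \emph{top} of a cluster is a point of it
nearest to $o$. To an $\varnothing$-cluster $Y$ we attach the ball of radius
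$\delta^{-1}\ee^{-\dist(o,Y)}$ centred at the direction of its top.

Consider a non-exceptional hole $\Omega_i$ meeting $W$. Let $\cA$ be its set of
curves, $Y_i$ the $\cA$-cluster containing their facets, and $y$ the top of $Y_i$.
Suppose first that an $\varnothing$-cluster $Y$ comes within $R/20$ of $y$. By
quasiconvexity its ball contains $\Omega_i$, and we put this ball in $\cQ$. Both $Y_i$
and $Y$ go to infinity uniformly, by Lemma~\ref{lem:small}.

In the remaining case $y$ lies in the tube of some $C\in\cA$ and outside $J$. So no
other mirror passes within $R$ of $y$. The projection $z$ of $o$ to $H_C$ lies at
distance $O(1)$ from $y$. For any other $C_1\in\cA$, the perpendicular from $z$ to
$H_{C_1}$ ends in $Y_i$. By quasiconvexity it stays at distance $O(1)$ from $H_C$ for a
time $R/20-O(1)$. Thus $B_{C_1}$ lies within $O(\ee^{-R/20})$ of $\partial B_C$ for
$d_z$, and $\Omega_i$ is round with $B_i=B_C$. The assertion on radii holds because no
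other mirror is near $z$. This proves (i).

The tops belonging to members of $\cQ$ lie in $D\cap\partial J$. In (ii), the tops
concerned lie within $R/2+O(1)$ of the top belonging to $Q$, so
Lemma~\ref{lem:cluster}(i) applies. By the same lemma, the unit balls about the tops
have bounded overlap and lie in $E_T$, where $T=\ee^{O(R)}$.
Proposition~\ref{prop:rare} with $z=o$ now gives (iv).

For (iii), each dyadic range of radii contributes $O(\delta^{m/2}|Q|)$ by (ii). Given
a constant $A$, the radii at least $\delta^Aq$ thus contribute
$O(AR\delta^{m/2}|Q|)$. Let $Q_1$ be a smaller member, and let $y,y_1$ be the tops
belonging to $Q,Q_1$. Then $\dist(y,y_1)\geq AR/10$ and
$|Q_1|\leq\ee^{O(R)}\ee^{-m\dist(y,y_1)}|Q|$. By Proposition~\ref{prop:rare} with $z=y$,
these members contribute at most
$\ee^{O(R)}(\ee^{-\alpha AR/(10\rho)}+o(1))|Q|$. It remains to take $A=A(\rho)$ large.
\end{proof}

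Holes that are not round may be long and thin, so we shall collapse them.

\begin{lemma}\label{lem:collapse}
There is $A=A(\rho)$ such that, for large $j$, every finite subfamily of $\cQ$ admits a
Lipschitz map $\Phi:\RR^m\to\RR^m$ with the following properties.
\begin{enumerate}
\item $\Phi$ is constant on each ball of the subfamily. Over the complement of a
finite set it is a locally bi-Lipschitz bijection.
\item If $\Phi(\xi)\neq\xi$, both points lie in $AQ$ for some $Q\in\cQ$.
\item $D\Phi$ is bounded in $L^{4m}_{\mathrm{loc}}$, independently of $j$ and of the
subfamily.
\end{enumerate}
\end{lemma}

\begin{proof}
List the balls $Q_1,Q_2,\dots$ by nondecreasing radii $q_k$. Put $\Phi_0=\mathrm{id}$ and
$\Phi_k=\varphi_k\circ\Phi_{k-1}$, with $\varphi_k$ defined as follows. Let $Q_k^*$, of
radius $q_k^*$, be the smallest concentric ball containing $Q_k\cup\Phi_{k-1}(Q_k)$. Then
$\varphi_k$ is the radial 2-Lipschitz map that collapses $Q_k^*$ to its centre, is the
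identity outside $2Q_k^*$, and is affine along radii in between. The last map $\Phi_k$
satisfies (i).

We prove $q_k^*\leq2^{\rho+1}q_k$ by induction. By the bound for smaller indices and
Lemma~\ref{lem:round}(ii), a given point is moved by at most $\rho+1$ earlier maps in each
dyadic range of radii. So the earlier maps of radius at most $s$ move it by $O(s)$ in
total. In particular those of radius less than $\delta q_k$ move it by less than $q_k$.
Starting from $k$, repeatedly adjoin each index $l$ with $q_l\geq\delta q_k$ such that
$\varphi_l$ moves the current image of a later ball already chosen. Each step covers a
distance $O(q_k)$, so Lemma~\ref{lem:round}(ii) shows that the resulting set
$\mathcal N$ has at most $\rho+1$ elements. For $l\in\mathcal N$ we have
$q_l^*\leq2q_k+\sum_{n\in\mathcal N,\,n<l}q_n^*$. This proves the bound. It also gives
(ii), with $Q$ the last ball whose map moves the point.

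Moreover $\|D\Phi(\xi)\|\leq2^{n(\xi)}$, where $n(\xi)$ counts the $Q\in\cQ$ with
$\xi\in AQ$. If $n(\xi)>k(\rho+1)$, then among these balls there are $k+1$ whose
successive radii have ratio less than $\delta$. By Lemma~\ref{lem:round}(iii),(iv), the set
of such $\xi$ has measure at most $\eps_j^{k+1}$, where $\eps_j\to0$. This gives (iii).
\end{proof}

For a round hole put $a_i=\diam\Phi(\Omega_i)$.

\begin{lemma}\label{lem:perfect}
There are $\eps=\eps_j\to0$ and a class of round holes, called \emph{perfect} and
independent of the subfamily, with the following properties.
\begin{enumerate}
\item For perfect $i$ we have
$(1-\eps)B_i\subset\Phi(\Omega_i)\subset\widehat B_i:=(1+2\eps)B_i$, and the balls
$\widehat B_i$ are disjoint.
\item For every round $k$, the convex hull of $\Phi(\Omega_k)$ meets at most one
$\widehat B_i$.
\item The sum of $r_i^m+a_i^m$ over the round holes that are not perfect is $o(1)$.
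\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps\to0$ so slowly that both errors $o(1)$ concerning shapes and ratios in
Lemma~\ref{lem:round}(i) are at most $\eps^2$, and that $\eps^{-3m}\sum|Q|\to0$. Call a
round hole $i$ perfect if $3B_i$ meets
\begin{itemize}
\item no ball $\eps^{-3}Q$, where $Q\in\cQ$ has radius at least $\eps^2r_i$, and
\item no ball $(1+4\eps)B_k$, where $k\neq i$ is round and $r_k\geq r_i$.
\end{itemize}
Then (i) follows from Lemma~\ref{lem:collapse}(ii).

For (ii), let $q\geq0$ be the largest radius of a $Q$ such that $AQ$ meets $\Omega_k$. The
convex hull lies within $2Aq$ of $(1+\eps^2)B_k$. It is contained in $\eps^{-3}Q$ if
$q\geq\eps^2r_k$, and in $(1+2\eps)B_k$ otherwise. If it meets $\widehat B_i$ with $i\neq k$,
then in either case $q$ and $r_k$ are at most $\eps^2r_i$. So whenever the hull meets
$\widehat B_i$, it lies in $3B_i$. It cannot then meet another $\widehat B_l$ with
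$r_l\geq r_i$.

The ball of an imperfect hole lies in a ball $O(\eps^{-3})Q$ or in a shell
$(1+5\eps)B_k\setminus B_k$. These balls thus have total volume $o(1)$. By Morrey's
inequality, $a_i^m\lesssim\int_{B_i}(\mathcal M\|D\Phi\|^{2m})^{1/2}$, where $\mathcal M$ is
the Hardy--Littlewood maximal operator. So (iii) follows from
Lemma~\ref{lem:collapse}(iii) and H\"older's inequality.
\end{proof}

The next lemma is the only use of quasisymmetry in this subsection.

\begin{lemma}\label{lem:extend}
Let $f:\Lambda\to\Lambda'$ be quasisymmetric and let $\Psi$ be a Lipschitz function on the
sphere. Then $\Psi\circ f$ has a continuous extension $v\in W^{1,2}(\Sp)$ with
$\|Dv\|_2\leq c(f)\|D\Psi\|_{4m}$.
\end{lemma}

\begin{proof}
Take a maximal $2^{-k}$-separated subset $P_k$ of $\Lambda$. For $\xi\in P_k$, let $B_\xi$ be
the ball about $f(\xi)$ whose radius is half the distance to the rest of $f(P_k)$. These
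balls are disjoint, and quasisymmetry gives
$f(\Lambda\cap B(\xi,100\cdot2^{-k}))\subset c(f)B_\xi$. Morrey's inequality and the maximal
theorem give
\[
 \sum_{\xi\in P_k}\operatorname{osc}\bigl(\Psi\circ f,\ \Lambda\cap B(\xi,100\cdot2^{-k})\bigr)^m
 \leq c(f)\|D\Psi\|_{4m}^m.
\]
So the gradient of the Whitney extension $v$ has $L^m$ norm at most $c(f)\|D\Psi\|_{4m}$ on
each layer $\dist(\cdot,\Lambda)\asymp2^{-k}$. Stop the Whitney construction at scale $2^{-k}$
to obtain Lipschitz functions $v_k\to v$. Then $Dv_k$ obeys the same bound on the whole
$2^{-k}$-neighbourhood of $\Lambda$. These neighbourhoods have exponentially small volume,
and $m>2$. By H\"older's inequality the $v_k$ are bounded in $W^{1,2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
\emph{Step 1: an estimate along lines.}
Fix windows $W$ and $W'$ with $\overline{W'}\subset U'$, and
$\psi\in C_c^\infty(W';\RR^m)$. Constants may now depend on $\psi$. Index the holes so that
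$f(Z_i)=Z_i'$, by Theorem~\ref{thm:limit}. Let $I$ be a finite set of holes meeting $W$,
including the exceptional one if there is one. Choose $\Phi$ collapsing the non-round,
non-exceptional $\Omega_i$ with $i\in I$. Choose $\Phi'$ collapsing the non-round $\Omega_i'$
with $i\in I$ that meet $W'$.

Let $v$ be the extension of $\psi\circ\Phi'\circ f$ from Lemma~\ref{lem:extend}. For $i\in I$,
let $w_i$ be the radius of the smallest closed ball containing $v(Z_i)$, and $c_i$ its centre.
On $\Omega_i$ we compose $v$ with the nearest point projection to this ball; this keeps $v$
continuous and in $W^{1,2}$. Put $u=v\circ\Phi^{-1}$. Outside a finite set, $u$ is continuous
and in $W^{1,1}_{\mathrm{loc}}$. For $E=W\setminus\bigcup_{i\in I}\Omega_i$ we have
\[
 \int_{\Phi(E)}|Du|\lesssim\int_E|Dv|\,\|D\Phi\|^{m-1}\leq c(f_j)|E|^{1/4},
\]
with $c(f_j)$ independent of $I$. Since $\Lambda$ is null, we can choose $I$ so that this bound
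and $|E|$ are less than $1/j$. The distortion of $f_j$ plays no further role.

All the $w_i$ are $o(1)$. They vanish if $\Omega_i'$ misses $W'$ or is not round. By
Lemma~\ref{lem:perfect} for $X'$, we have $\sum w_i^m=O(1)$, the imperfect $\Omega_i'$
contribute $o(1)$ to this sum, and
\begin{equation}\label{eq:weights}
 w_i\leq(\|D\psi(\xi_i')\|+o(1))\,r_i'\qquad\text{if $\Omega_i'$ is perfect}.
\end{equation}
Here $\xi_i,\xi_i'$ are the centres of $B_i,B_i'$, and $\|\cdot\|$ is the operator norm. Also
$u-\psi\circ\bar f\to0$ in measure on $W$.

The map $u$ is absolutely continuous on almost every segment in a given direction, and on
almost every radial segment about a given centre. Considering the length of the image of each
coordinate, we obtain for such segments in a compact part of $W$
\begin{equation}\label{eq:lines}
 |u(b)-u(a)|\lesssim\sum_{\substack{i\in I\\ \Phi(\Omega_i)\cap[a,b]\neq\varnothing}}w_i
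 +\int_{[a,b]\cap\Phi(E)}|Du|.
\end{equation}
Almost every segment misses the collapsed holes.

\smallskip\noindent\emph{Step 2: compactness.}
Let $V\subset W$ be compact, $b$ a small vector, and $V_b$ the closed $|b|$-neighbourhood of $V$.
For a round hole, the segment $[\xi,\xi+b]$ meets $\Phi(\Omega_i)$ for a set of $\xi$ of measure
$\lesssim a_i^{m-1}(|b|+a_i)$. Integrating \eqref{eq:lines}, and using H\"older's inequality and
Lemma~\ref{lem:perfect}, we get
\[
 \int_V|u(\xi+b)-u(\xi)|\,d\xi\lesssim|b|\,|V_b|^{1-1/m}+o(1),
\]
uniformly in $b$. So a subsequence of $\psi\circ\bar f_j$ converges in
$L^1_{\mathrm{loc}}(W)$. The derivative of the limit is an absolutely continuous measure, so the
limit lies in $W^{1,1}_{\mathrm{loc}}(W)$. A diagonal argument in $W,W',\psi$ produces $g$. For a
window about a regular point, the limit is constant on the side of $B_C$. Therefore
\begin{equation}\label{eq:trace}
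 \parbox{0.86\textwidth}{on the regular part of $\partial B_C$, the trace of $\psi\circ g$ is the
 constant $\lim_j\psi(Z'_{i(C)})$.}
\end{equation}

\smallskip\noindent\emph{Step 3: the sharp inequality.}
Now let $\overline W\subset U$. Let $V\Subset W$ be a ball, and $P$ the set of perfect $i\in I$ with
$\widehat B_i\subset V$. Write $\mathbf n$ for outer unit normals. The difference
\[
 \int_{\partial V}u\cdot\mathbf n-\sum_{i\in P}\int_{\partial\widehat B_i}u\cdot\mathbf n
\]
is obtained by integrating, over lines parallel to the $l$th axis, the increments of the $l$th
coordinate of $u$ along the segments cut out by $V\setminus\bigcup_P\widehat B_i$, and summing over
$l$. By Lemma~\ref{lem:perfect}(ii), each $\Phi(\Omega_k)$ meets at most two segments of a line, and
it meets none if $k\in P$. The perfect holes crossing $\partial V$ have total volume $o(1)$. So by
\eqref{eq:lines} and H\"older's inequality the difference is bounded by
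\[
 O\Bigl(\sum_{k\text{ round, imperfect}}w_ka_k^{m-1}\Bigr)+o(1)=o(1).
\]
Next, join each point of $\partial\widehat B_i$ radially to the first point of
$\overline{\Phi(\Omega_i)}$, where $|u-c_i|\leq w_i$. These segments meet no perfect hole, and each
imperfect one for at most one $i$. Applying \eqref{eq:lines} again gives
$\sum_P\int_{\partial\widehat B_i}|u-c_i|\leq\sum_Pw_i\operatorname{area}(\partial\widehat B_i)+o(1)$.
Since $\int_{\partial\widehat B_i}c_i\cdot\mathbf n=0$, we conclude from \eqref{eq:weights} that
\begin{equation}\label{eq:sharp}
 \int_{\partial V}u\cdot\mathbf n\leq
 m\sum_{\xi_i\in V}\|D\psi(\xi_i')\|\,|B_i|^{1-1/m}|B_i'|^{1/m}+o(1).
\end{equation}
Here and in the next step, sums run over the holes that are perfect on both sides.

\smallskip\noindent\emph{Step 4: the differential is conformal.}
Let $\mu$, $\mu'$ and $\gamma$ be weak limits on $W\times W'$ of the measures that give
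$(\xi_i,\xi_i')$ the masses $|B_i|$, $|B_i'|$ and $|B_i|^{1-1/m}|B_i'|^{1/m}$, respectively. Then $\mu$
is at most Lebesgue measure lifted to the graph of $g$. Symmetrically, $\mu'$ is at most Lebesgue
measure on $W'$ lifted to the graph of the limit map $g'$ of the $f_j^{-1}$. H\"older's inequality
gives $\gamma(A)\leq\mu(A)^{1-1/m}\mu'(A)^{1/m}$ for Borel sets $A$. Hence $\gamma$ is the lift of a
measure $a(\xi)d\xi$ to the graph of $g$, and the lift of $a^md\xi$ is at most $\mu'$. In particular
\begin{equation}\label{eq:volume}
 \int_{W\cap g^{-1}(A)}a^m\leq|A|\qquad(A\subset W').
\end{equation}
For each centre and almost every radius of $V$, we may pass to the limit in \eqref{eq:sharp}. Thus
\[
 \operatorname{div}(\psi\circ g)\leq m\,\|D\psi(g)\|\,a\qquad\text{almost everywhere}.
\]
Taking $\psi$ with only one nonzero component shows that $\psi\circ g\in W^{1,m}_{\mathrm{loc}}$.
Taking $\psi$ locally equal to an orthogonal map shows that the singular values of $Dg$ satisfy
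$s_1+\dots+s_m\leq ma$ almost everywhere on $g^{-1}(W')$. For a subset $A$ of $W\cap g^{-1}(W')$ on
which $g$ is Lipschitz, \eqref{eq:volume} and the area formula now give
\[
 \int_Aa^m\leq|g(A)|\leq\int_As_1\cdots s_m
 \leq\int_A\Bigl(\frac{s_1+\dots+s_m}m\Bigr)^m\leq\int_Aa^m.
\]
Such sets exhaust $W\cap g^{-1}(W')$ up to a null set, which we discard. Equality holds throughout.
So $s_1=\dots=s_m=a$ almost everywhere, and almost every point of $W'$ has at most one preimage in $W$.

\smallskip\noindent\emph{Step 5: Liouville's theorem.}
We must show that the Jacobian locally has one sign. We first prove that $g$ is continuous. Let
$\Psi:\widehat U'\to\Sp^m$ be smooth, constant outside a small ball in $U'$, and a diffeomorphism from
this ball onto a punctured sphere. Put $\tilde g=\Psi\circ g\in W^{1,m}_{\mathrm{loc}}$. Every point is
the centre of small balls $V$ such that $\tilde g(\partial V)$ lies in a small cap and
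$\int_V|\det D\tilde g|$ is small. Outside the cap, the signed number of preimages in $V$ is constant by
Stokes' theorem, and hence zero. As there is at most one preimage, $\det D\tilde g$ vanishes almost
everywhere on the part of $V$ mapped outside the cap. So does $D\tilde g$, by conformality. Hence the
distance from $\tilde g$ to the cap vanishes on $V$. This proves continuity.

Let $V$ be a small ball in $g^{-1}(U')$ on which $g$ is not constant. By Step 4,
$\int_V|D(\chi\circ g)|^m\leq\int|D\chi|^m$ for scalar test functions $\chi$. Logarithmic cut-offs show
that the fibres of $g|_V$ have zero $m$-capacity, and so zero length. Thus each $\xi\in V$ is the centre
of a sphere missing the fibre through $\xi$. The degree of $g$ on the enclosed ball is constant near
$g(\xi)$. As there is at most one preimage, $\det Dg$ does not change sign near $\xi$. A map in
$W^{1,m}$, $m\geq3$, with conformal differential and Jacobian of one sign is constant or M\"obius
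\cite[Chapter~5]{IM01}. Hence $g$ is constant or M\"obius on each component of $g^{-1}(U')$.

\smallskip\noindent\emph{Step 6: the walls.}
If $g^{-1}(U')$ is empty, or if $g$ is constant on one of its components, then $g$ is constant on the
connected set $U$. Then \eqref{eq:trace} gives (i).

Otherwise $g$ equals a M\"obius map $M$ on a component $O$ of $g^{-1}(U')$. By continuity, $O$ is a
component of $U\cap M^{-1}(U')$. The bounds on $\mu'$ in Step 4 show that $g'=M^{-1}$ on $M(O)$. Let
$\xi\in U\cap\partial O$, so that $M\xi\in\partial U'$. If $M\xi$ were regular, then $g'=M^{-1}$ on the part
of $U'$ near $M\xi$, which contradicts \eqref{eq:trace} for $g'$. The non-regular points of $\partial U'$
form a closed set of dimension at most $m-2$, and such a set cannot separate $U$. Hence $O$ is dense in
$U$ and $M(\overline U)\subset\overline{U'}$. By symmetry equality holds. Every $C\in\Pi$ contributes an
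open piece of $\partial B_C$ to the frontier of $\overline U$, and likewise for $\Pi'$. So $M$ matches the
balls $B_C$ with the balls $B_{C'}$, and its linear lift maps $\Pi$ onto $\Pi'$.
\end{proof}

\subsection{Rigidity}
Let $X,X'$ be $N$-sparse of the same rank, and let $f:\Lambda\to\Lambda'$ be a quasisymmetric
homeomorphism.

\begin{definition}
Let $C\in\cR$, $C'\in\cR'$ and $x\in F_C^0$. An isometry $M:L_\RR\to L'_\RR$ preserving the positive
cones is an \emph{$(\eps,c)$-match} of $C$ with $C'$ at $x$ if $|MC-C'|_{Mx}\leq\eps$ and
\[
 \sigma_x\{\xi\mid d_x(\xi,p\xi)\leq\eps,\ d_{Mx}(\bar f\xi,M\xi)\leq\eps\}\geq c.
\]
\end{definition}

Put $c_1=\ee^{-m}c_0/2$. A rough match can be replaced by a good one.

\begin{lemma}\label{lem:improve}
There is $\eps_0>0$ such that the following holds for every $\eps>0$ and all $N$ large in terms of $\eps$.
If $C$ has an $(\eps_0,c_1)$-match with $C'$ at $x$, then it has an $(\eps,c_0/2)$-match with $C'$ at $x$.
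The latter is also an $(\eps,c_0/2)$-match of every curve $C_1$ with $x\in F_{C_1}$ with some curve on $X'$.
\end{lemma}

\begin{proof}
Let $M$ be the given match. Seen from $Mx$, the $\eps_0$-neighbourhood of $\Lambda'$ has measure at least
$c_1$. For small $\eps_0$, this bounds $\dist(Mx,D')$. If $Mx$ had depth $t\gg1$ in a horoball $O_e$, then
$(C',e)=0$, and $\Lambda'$ would lie within $O(\ee^{-t})$ of a great sphere, by the slabs of
Subsection~\ref{subsec:k3}. So $Mx$ has distance $O(1)$ from a point $x'\in D'^0$.

Take sequences of counterexamples, pointed at $x$ and $x'$, with $M_j\to M$. The points $\xi$ satisfying
the two inequalities for infinitely many $j$ form a set of measure at least $c_1$. Discard those for which
$\xi$ is within $O(\eps_0)$ of $\Theta$, or $M\xi$ is within $O(\eps_0)$ of $\Theta'$. By
Lemma~\ref{lem:U}(iii), there remains a subset of $U$ of measure at least $c_1/2$ on which $g$ takes values
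in $U'$ and is $O(\eps_0)$-close to $M$.

So $g$ is not constant, and Proposition~\ref{prop:dichotomy} shows that it is a M\"obius map $M_1$ with
$M_1(\Pi)=\Pi'$. M\"obius maps that are close to the identity on a set of definite measure are close to the
identity. Hence $|M_1C-C'|_{x'}<2$ for small $\eps_0$. Distinct curves differ by a vector of length at least
2, so $M_1C=C'$. As $\sigma_o(U)\geq c_0$, the map $M_1$ has the required properties for large $j$.
\end{proof}

By a \emph{match} we now mean an $(\eps_0,c_1)$-match. An $(\eps_0/3,c_0/2)$-match at $x$ is a match at all
points of $F_C^0$ within distance 1 of $x$. Since $F_C^0$ is connected, for large $N$ a match of $C$ with
$C'$ at one point gives matches at all points of $F_C^0$. We then say that $f$ \emph{matches} $C$ with $C'$.

\begin{lemma}\label{lem:exist}
For large $N$ and every $C'\in\cR'$, there is $C\in\cR$ such that $f$ matches $C$ with $C'$ and $f^{-1}$
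matches $C'$ with $C$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples, and let $S_j\to\infty$ so slowly that Lemma~\ref{lem:free} applies. Fix
$l$ such that $B_{C'}$ has diameter less than $1/200$ when seen from distance $l$ on the side of $D'$. Call
$x'$ \emph{admissible} if it lies on this side, at distance $l$ above an $S_j$-free point of $F_{C'}$. For
large $j$, admissible points lie in $D'^0$. Pointed at them, the sequence has
$U'=\Sp\setminus\overline{B_{C'}}$. So for large $j$ all holes of $X'$ have $d_{x'}$-diameter at most $1/100$.

For any $x_j\in D_j^0$ and admissible $x_j'$, case (ii) of Proposition~\ref{prop:dichotomy} would provide the
required matches, at points of the two facets at bounded distance from $x_j$ and $x_j'$. So case (i) always
holds. View $\Sp'$ as the unit tangent sphere at $x'$. It follows that, for large $j$, the Euclidean
barycentre of $f_*\nu_x$ is nonzero for all $x\in D^0$ and all admissible $x'$. Moreover its direction
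$b(x,x')\in\Sp'$ satisfies
\begin{equation}\label{eq:bary}
 d_{x'}\bigl(b(x,x'),Z'_{i(C)}\bigr)\leq1/10\qquad\text{if }C\in\cR\text{ and }\dist(x,H_C)\leq1.
\end{equation}
Fix such a $j$. The map $b$ is continuous, and extends continuously by $b(\xi,x')=f(\xi)$ for $\xi\in\Lambda$.
Let $x_0'$ lie above the point $y$ of Lemma~\ref{lem:free}. We extend $b(\cdot,x_0')$ over each $D\cap O_e$.

If $e$ is orthogonal to a root, each point of $D\cap\partial O_e$ is within distance 1 of a wall through $[e]$.
By \eqref{eq:bary}, the boundary values lie in the cap of radius $1/9$ about $f([e])$, and we extend within
this cap.

Otherwise $O_e\subset D$, and we must show that $b(\cdot,x_0')$ has degree zero on the sphere
$\partial O_e\cup\{[e]\}$. By Lemma~\ref{lem:free}, we can move $x'$ through admissible points towards an ideal
point $\zeta\neq f([e])$. This does not change the degree. The measures $f_*\nu_x$, $x\in\partial O_e$, and the
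Dirac mass at $f([e])$ form a compact family, and each gives $\zeta$ mass less than $1/100$. So some
neighbourhood of $\zeta$ has mass less than $1/5$ for all of them. Seen from $x'$ near $\zeta$, the complement of
this neighbourhood is tiny. Hence all the barycentres lie in an open half-space, and the degree is zero.

The horoballs form a null family, so the extensions can be chosen to give a continuous map on $D\cup\Lambda$.
Compose it with the nearest point retraction $\HH\cup\Sp\to D\cup\Lambda$, which sends $\Omega_i$ into the
facets of the curves of $\Omega_i$. We obtain a null-homotopic map $F:\Sp\to\Sp'$ that extends $f$ and sends each
$\Omega_i$ to within $1/8$ of $Z_i'$.

On the other hand, let $\zeta\in\Omega_k'$. Then $\deg F=\sum_i\deg(F,\Omega_i,\zeta)$. For each $i$ choose
$\zeta_i\neq\zeta$ far from $Z_i'$, so that $\deg(F,\Omega_i,\zeta_i)=0$. Up to sign, $\deg(F,\Omega_i,\zeta)$ is
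then given by the composite
\[
 \ZZ=H^{m-1}(\Sp'\setminus\{\zeta,\zeta_i\})\to\check H^{m-1}(Z_i')
 \xrightarrow{f^*}\check H^{m-1}(Z_i)\to H_c^m(\Omega_i)=\ZZ.
\]
By Theorem~\ref{thm:limit}(i) and Alexander duality, the last map is an isomorphism, and the first is an
isomorphism for $i=k$ and zero otherwise. Hence $\deg F=\pm1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigidity}
There is $N$ such that the following hold for all $N$-sparse $X$ and $X'$.
\begin{enumerate}
\item Every quasi-isometry $h:D^0\to D'^0$ is at bounded distance from an isometry $M:L_\QQ\to L'_\QQ$ that
identifies the nef cones and the sets of roots.
\item $\Aut(X)$ and $\Aut(X')$ are quasi-isometric if and only if some isometry $L_\QQ\to L'_\QQ$ identifies the
sets of roots.
\item The image of $\Aut(X)$ in its quasi-isometry group has finite index. Every finitely generated group
quasi-isometric to $\Aut(X)$ is virtually isomorphic to it.
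\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $f$ be the boundary map of Proposition~\ref{prop:boundary}. The Picard ranks agree by
Theorem~\ref{thm:limit}(ii). If $M$ is a match at $x$, then $\dist(h(x),Mx)$ is bounded by \eqref{eq:triples}. So
if $f$ matches $C$ with $C'$, then $h(F_C^0)$ lies in a neighbourhood of $F^0_{C'}$ whose size does not depend on
$C$. By Lemma~\ref{lem:free}, no $F_C^0$ lies in a bounded neighbourhood of another wall. Lemma~\ref{lem:exist},
applied to $f$ and to $f^{-1}$, therefore shows that matching is a bijection $\cR\to\cR'$, $C\mapsto C'$.

If $(C,C_1)\leq1$, apply Lemma~\ref{lem:improve} with a small fixed $\eps$ at a point of $F_C^0\cap F^0_{C_1}$.
Since intersection numbers are integers, $(C',C_1')=(C,C_1)$. The same holds for the inverse bijection. Thus
$s_C\mapsto s_{C'}$ defines an isomorphism $w\mapsto w'$ of Weyl groups.

Write each point of $\HH^0$ in one way as $wx$ with $x\in D^0$, and put $\tilde h(wx)=w'h(x)$. A unit ball about a
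point of $\HH^0$ meets boundedly many mirrors, and $\dist(h(x),s_{C'}h(x))$ is bounded for $x\in F_C^0$. Hence
$\tilde h$ is coarsely Lipschitz for the path metrics, and equivariant up to bounded error. The same construction
gives a coarse inverse. So $\tilde h:\HH^0\to\HH'^0$ is a quasi-isometry between the neutered spaces of nonuniform
lattices in dimension $\rho-1\geq4$. By Schwartz's theorem \cite{Schw95}, such a map is at bounded distance from an
isometry $M:\HH\to\HH'$.

Equivariance gives $Ms_CM^{-1}=s_{C'}$, so $MC=\pm C'$. The sign is positive, since $M\Lambda=\Lambda'$ is not
contained in $\partial B_{C'}$. Thus $M$ identifies the nef cones, the Weyl groups and the sets of roots. The roots
span a nonzero $G$-invariant subspace, which is all of $L_\QQ$ by Borel's density theorem. So $M$ is rational.

(ii) One implication is (i), and the other is \cite[Proposition~2.6]{Kik26}.

(iii) Let $L_0\subset L$ be the sublattice of finite index generated by the roots, and $\widehat\Gamma$ the
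stabilizer of $D$ in $\mathrm O^+(L_0)$. It contains the image of $\Aut(X)$ with finite index. By (i), it is the
quasi-isometry group of $D^0$; indeed $M$ is determined by the bijection of curves, which depends only on the class
of $h$. By \eqref{eq:triples}, the distance between $h$ and $M$ is bounded in terms of $X$ and the constants of $h$.
A group quasi-isometric to $\Aut(X)$ has a proper cobounded quasi-action on $D^0$. This quasi-action is thus at
bounded distance from a homomorphism to $\widehat\Gamma$, which must have finite kernel and image of finite index.
\end{proof}

\section{Supersingular and singular K3 surfaces}\label{sec:appl}

Fix $N$ as in Theorem~\ref{thm:rigidity}, and call $N$-sparse surfaces \emph{sparse}. In this section $U$ denotes
the hyperbolic plane, root lattices are negative definite, and $p$ is a prime.

\subsection{A criterion for sparseness}

\begin{lemma}\label{lem:criterion}
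There are a finite set $\mathcal S$ of nondegenerate rational quadratic spaces and a number $p_0\geq3$ such that a
K3 surface with $\rho(X)\geq5$ and a $(-2)$-curve is sparse in either of the following cases.
\begin{enumerate}
\item No hyperplane of $\NS(X)_\QQ$ is isometric to a member of $\mathcal S$.
\item For some $p>p_0$ we have $\NS(X)\otimes\ZZ_p\cong L_1\oplus L_2(p)$, where $L_1,L_2$ are unimodular and
$L_2/pL_2$ is a nonsplit form of even dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many hyperbolic lattices of rank at most 22 with determinant less than $N$ in absolute value.
Put their rational spans in $\mathcal S$, together with one nondegenerate hyperplane of each. If a fibration with
fibre class $e$ has Mordell--Weil rank at most 1, then $e^\perp/\ZZ e$ contains a root lattice $E$ of rank $\rho-3$,
by the Shioda--Tate formula. So $(U\oplus E)_\QQ$ is a hyperplane of $\NS(X)_\QQ$. Adding these finitely many
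spaces to $\mathcal S$ gives (i).

Choose $p_0$ such that all members of $\mathcal S$ have unimodular lattices over $\ZZ_p$ for $p>p_0$. If one of them
is a hyperplane of $\NS(X)_\QQ$, the second residue form at $p$ is Witt equivalent to a form of dimension at most 1.
This gives (ii).
\end{proof}

\begin{example}
Let $5\leq\rho\leq20$, and let $L_0\subset U\oplus E_8^2$ be a primitive sublattice of rank $\rho-2$ containing $U$.
For $p>p_0$ with $p\equiv2\pmod3$, the lattice $L_0\oplus A_2(p)$ satisfies (ii). It is primitive in
$U\oplus E_8^2\oplus A_2(p)$, which is the N\'eron--Severi lattice of a singular K3 surface. By the surjectivity of
the period map \cite{Huy16}, it is the N\'eron--Severi lattice of a sparse complex K3 surface of rank $\rho$.
\end{example}

\begin{lemma}\label{lem:generate}
Let $E$ be an even lattice whose inner products generate $\ZZ$. Then $U\oplus E$ is generated by its roots.
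\end{lemma}

\begin{proof}
Let $e,f$ be the standard basis of $U$. For $v\in E$, the vector $r_v=f+v-(1+v^2/2)e$ is a root. Since
$r_{v+w}-r_v-r_w+r_0=-(v,w)e$, the roots generate $e$, and then $f$ and $E$.
\end{proof}

\subsection{Case of maximal Picard rank}

\begin{theorem}\label{thm:supersingular}
Every supersingular K3 surface in characteristic $p>p_0$ is sparse. Two such surfaces have quasi-isometric
automorphism groups if and only if they have the same characteristic and the same Artin invariant.
\end{theorem}

\begin{proof}
Let $\sigma$ be the Artin invariant. The lattice $L=\NS(X)$ depends only on $(p,\sigma)$ and has determinant
$-p^{2\sigma}$. Moreover $L\otimes\ZZ_p\cong L_1\oplus L_2(p)$, with $L_1,L_2$ unimodular of ranks $22-2\sigma$ and
$2\sigma$, and $L_2/pL_2$ nonsplit \cite{Ogu79}, \cite[Chapter~17]{Huy16}. The lattice represents $-2$ everywhere
locally, and hence globally. So $X$ is sparse by Lemma~\ref{lem:criterion}(ii).

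By Theorem~\ref{thm:rigidity}(ii), it remains to recover $(p,\sigma)$ from $L_\QQ$ and its set of roots. The prime
$p$ is the only odd prime with a nonzero second residue form. If $\sigma\leq9$, then $L\cong U\oplus E$ by Nikulin's
criterion \cite[Chapter~14]{Huy16}, and the form on $E$ is nonzero modulo every prime. By Lemma~\ref{lem:generate},
the lattice generated by the roots is $L$, whose form has rank $22-2\sigma\geq4$ modulo $p$. If $\sigma=10$, the form
on the lattice generated by the roots has rank at most 2 modulo $p$. This determines $\sigma$.
\end{proof}

\begin{theorem}\label{thm:singular}
The sparse surfaces have density one among singular K3 surfaces ordered by discriminant. For sparse singular K3
surfaces $X,X'$, the following are equivalent:
\begin{enumerate}
\item $\Aut(X)$ and $\Aut(X')$ are quasi-isometric;
\item $\NS(X)\cong\NS(X')$;
\item $X$ and $X'$ are Galois conjugate;
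\item $\Aut(X)\cong\Aut(X')$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Shioda--Inose \cite{SI77}, singular K3 surfaces correspond to reduced positive definite forms
$T=\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, and $\NS(X)\cong U\oplus E_8^2\oplus T(-1)$. Fix
$V\in\mathcal S$, and suppose that $V$ is a hyperplane of $\NS(X)_\QQ$. Let $p>p_0$ divide $\det T$ exactly once, with
$p\nmid a$. Comparing first residue forms shows that $V$ determines the quadratic character of $a$ modulo $p$. Thus
$(a,b,c)$ avoids a set of residue classes modulo $p^2$ of density $(1-1/p)^2/(2p)$. Reduced forms are equidistributed
in residue classes to any fixed modulus, and $\sum1/p$ diverges. So these surfaces have density zero for each $V$, and
Lemma~\ref{lem:criterion}(i) gives the first assertion.

Theorem~\ref{thm:rigidity} and Lemma~\ref{lem:generate} show that (i) implies (ii). If (ii) holds, the transcendental
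lattices lie in the same genus. By Sch\"utt's theorem \cite{Schu07}, which extends a result of Shimada \cite{Shi09},
the transcendental lattices of the conjugates of $X$ fill this genus. Since complex conjugation reverses the
orientation, (iii) follows. The remaining implications are immediate.
\end{proof}

\begin{remark}\label{rem:ends}
Sparseness cannot be replaced by a lower bound on $|\det\NS(X)|$ in Theorem~\ref{thm:rigidity}(i). Let
$\NS(X)=U\oplus E_8^2\oplus\ZZ v$ with $v^2=-2k$, $k\geq2$. The reflection in $v$ preserves a chamber $D$. Since
$U\oplus E_8^2$ has a chamber of finite volume \cite{Vin75}, the compact set $D^0\cap H_v$ cuts $D^0$ into two
symmetric halves. For large $k$ the group is non-elementary \cite{BKM25}, so it has infinitely many ends. It is then
virtually a free product of three infinite groups, and partial conjugations show that it has infinite index in its
quasi-isometry group.
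\end{remark}

\begin{remark}
The method does not reach Picard rank 4, where Liouville's theorem fails. The automorphism group of a sparse surface
contains $\ZZ^2$, so our results also do not address the question of \cite{Kik26} on hyperbolic automorphism groups in
Picard rank 5.
\end{remark}

\end{document}
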